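\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\sL}{\sqrt L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$H^p_{\Delta_N}$ via Riesz Transforms on Rough Open Sets]{Characterizations of $H^p_{\Delta_N}(\Omega)$ and ${\rm BMO}_{\Delta_N}(\Omega)$ via Riesz Transforms on Rough Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wick showed that Riesz transforms characterize the Hardy space $H^1$ of the Neumann Laplacian on the complement of a hyperplane. We replace this complement by any open set $\Omega$ with the interior corkscrew property, and we allow $0<p\le1$. We prove that the Riesz transforms characterize $H^p_{\Delta_N}(\Omega)$ if and only if $\Omega$ satisfies the Nash inequality and the classical Riesz transforms characterize $H^p(\R^n)$. This covers all uniform domains and all bounded John domains for $p>\frac{n-1}n$, and gives a Fefferman--Stein decomposition of the dual of $H^1_{\Delta_N}(\Omega)$. On the complement of a planar Jordan curve of zero area through infinity, the characterization holds exactly when the curve is a quasicircle. For $n\ge3$ we show that Gaussian upper bounds for the heat kernel do not suffice without the corkscrew property.
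\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

By the work of Stein and Weiss \cite{SW} and of Fefferman and Stein \cite{FS}, an integrable function lies in $H^1(\R^n)$ precisely when its Riesz transforms are integrable. More generally, with $|D|=(-\Delta)^{1/2}$, the inequality
\begin{equation}\tag{E$_p$}\label{E}
\|g\|_{H^p(\R^n)}\le C\big(\|g\|_p+\|\nabla|D|^{-1}g\|_p\big),\qquad g\in H^p(\R^n)\cap L^2(\R^n),
\end{equation}
holds for $\frac{n-1}{n}<p\le1$.

Hardy spaces on domains were studied by Chang, Krantz and Stein \cite{CKS}. On strongly Lipschitz domains, Auscher and Russ \cite{AR} described them by maximal functions of Neumann and Dirichlet semigroups. Song and Yan \cite{SY} proved that the maximal and atomic definitions agree for every nonnegative self-adjoint operator with Gaussian upper bounds.

Less is known about Riesz transforms. The characterizations in \cite{ART,HMM} require $\nabla L^{-1/2}f$ to belong to a Hardy space, rather than to a Lebesgue space. Li and Wick \cite[Theorem 1.1]{LW} obtained the Lebesgue space form for $p=1$ and the Neumann Laplacian on $\R^n\setminus\{x_n=0\}$, an operator considered earlier in \cite{DDSY}. They reduce the problem to $\R^n$ by even reflection. See \cite{DHLWY} for the weighted theory in that setting, and \cite{KP} for a class of operators that includes the Dirichlet Laplacian on a half-space. Our aim is to find out what happens when no reflection is available.

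Let $\Om\subsetneq\R^n$ be a nonempty open set, not necessarily connected, of diameter $d\in(0,\infty]$. Let $L=\Delta_N\ge0$ be the operator of the form $\int_\Om|\nabla v|^2$ on $W^{1,2}(\Om)$. Let $R=(R_1,\dots,R_n)=\nabla L^{-1/2}$, with $R=0$ on $\ker L$. For $x\in\Om$ put
$$
f^+(x)=\sup_{t>0}|e^{-t^2L}f(x)|,\qquad f^*(x)=\sup_{y\in\Om,\ |x-y|<t}|e^{-t^2L}f(y)|.
$$
We use the corkscrew condition
\begin{equation}\tag{C}\label{C}
\Om\cap B(x,r)\text{ contains a ball of radius }cr\qquad(x\in\Om,\ 0<r<d)
\end{equation}
and the Nash inequality
\begin{equation}\tag{N}\label{N}
\|v\|_2\le C\big(r\|\nabla v\|_2+r^{-n/2}\|v\|_1\big)\qquad(v\in W^{1,2}(\Om),\ 0<r<d).
\end{equation}
It is classical \cite{Da} that \eqref{N} is equivalent to the heat kernel bound
\begin{equation}\tag{G}\label{G}
p_t(x,y)\le C\min(\sqrt t,d)^{-n}e^{-c|x-y|^2/t}.
\end{equation}
Our first main result is the following. The atomic norm is recalled in Section \ref{s:upper}.

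\begin{theorem}\label{t:main}
Let $\Om$ satisfy \eqref{C} and let $0<p\le1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\|f^*\|_p\le C(\|f\|_p+\|Rf\|_p)$ for all $f\in L^2(\Om)$;
\item[(ii)] $\Om$ satisfies \eqref{N}, and \eqref{E} holds.
\end{itemize}
When they hold,
\begin{equation}\label{e:main}
\|f^+\|_p\approx\|f^*\|_p\approx\|f\|_{H^p_{\Delta_N,atom}(\Om)}\approx\|f\|_p+\|Rf\|_p,\qquad f\in L^2(\Om).
\end{equation}
In particular, \eqref{C} and \eqref{N} imply \eqref{e:main} for all $\frac{n-1}n<p\le1$.
\end{theorem}

Thus the admissible exponents are exactly those of $\R^n$, however rough the boundary is. Conditions \eqref{C} and \eqref{N} hold in bounded John domains, by the Sobolev inequality of \cite{Bo}. They hold in uniform domains, by the extension theorem of \cite{Jo} applied to dilates, and hence in finite disjoint unions of unbounded uniform domains. Examples are bounded Lipschitz domains, Lipschitz epigraphs, the von Koch snowflake, the slit disc, and the set considered in \cite{LW}.

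For $p=1$ we need not assume that $f\in L^2$. Under \eqref{N}, $Rf$ is a distribution on $\Om$ for each $f\in L^1(\Om)$; see Section \ref{s:riesz}. Let $H^1_{\Delta_N}(\Om)=\{f\in L^1(\Om):f^+\in L^1(\Om)\}$, and let ${\rm BMO}_{\Delta_N}(\Om)$ denote its dual.

\begin{cor}\label{c:FS}
Let $\Om$ satisfy \eqref{C} and \eqref{N}.
\begin{itemize}
\item[(a)] A function $f\in L^1(\Om)$ lies in $H^1_{\Delta_N}(\Om)$ if and only if $Rf\in L^1(\Om)$, and then $\|f^+\|_1\approx\|f^*\|_1\approx\|f\|_1+\|Rf\|_1$.
\item[(b)] ${\rm BMO}_{\Delta_N}(\Om)$ consists of the functionals $b=b_0+\sum_{j=1}^nR_j^*b_j$ with $b_j\in L^\infty(\Om)$, and $\|b\|\approx\inf\sum_j\|b_j\|_\infty$.
\end{itemize}
\end{cor}

In the plane we can say which curves may take the place of the line in \cite{LW}. Here \eqref{C} is not assumed.

\begin{theorem}\label{t:curve}
Let $\Gamma\subset\R^2$ have zero area, and suppose that $\Gamma\cup\{\infty\}$ is a Jordan curve. Let $\Om=\R^2\setminus\Gamma$ and $\frac12<p\le1$. Then \eqref{e:main} holds if and only if $\Gamma\cup\{\infty\}$ is a quasicircle.
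\end{theorem}

The maximal and atomic characterizations need only \eqref{G}, so one might expect \eqref{C} to be superfluous. Our second main result shows that it is not.

\begin{theorem}\label{t:counter}
For each $n\ge3$ there are a connected open set $\Om\subset(0,1)^n$ of full measure that satisfies \eqref{G}, and a function $f\ge0$, such that $f,Rf\in L^1(\Om)$ but $f^+\notin L^1(\Om)$.
\end{theorem}

We do not know whether \eqref{G} alone suffices for arbitrary open sets in the plane.

Our substitute for reflection is a quantitative form of the antilocality of $\sL$, a principle due to Segal and Goodman \cite{SG} and Masuda \cite{Ma}. Up to a small error, it recovers $e^{-t^2L}f(y)$ from the values of $f$ and $Rf$ on a ball about $y$ of radius much smaller than $t$. By \eqref{C}, most such balls avoid the boundary. The example in Theorem \ref{t:counter} iterates the model of two weakly coupled interlaced media from homogenization theory; see \cite{MK}.

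Section \ref{s:prelim} contains the facts we need about $L$ and $R$. In Section \ref{s:char} we deduce \eqref{e:main} from (ii) and prove Corollary \ref{c:FS}. Section \ref{s:nec} proves that (i) implies (ii), as well as Theorem \ref{t:curve}. Section \ref{s:counter} gives the counterexample. Constants $c,C$ may change from line to line and may depend on $n$, $p$ and the constants in the hypotheses.

\section{The Neumann Laplacian and the Associated Riesz Transforms}\label{s:prelim}

Write $\rho(x)=\dist(x,\partial\Om)$. Fix $\lambda=(n+2)/p$, an integer $K\ge\lambda+n+2$, and an even integer $M>n/p$. We say that $\sigma\in\mathcal S(\R)$ has \emph{type} $r$ if $\widehat\sigma$ is supported in $[-r,r]$. Fix an even $\vp\ge0$ of type $1$ with $\int_0^\infty\vp=1$, and set $m(s)=\int_s^\infty\vp$ for $s\ge0$.

\subsection{The Neumann Laplacian}

On every open set, $L$ satisfies the Davies--Gaffney estimate $\|1_Ee^{-tL}1_{E'}\|_{2\to2}\le e^{-\dist(E,E')^2/4t}$. Equivalently, $\cos(t\sL)$ enlarges supports by at most $|t|$; see \cite{CS}. Hence $\sigma(\sL)$ enlarges supports by at most $r$ when $\sigma$ is even and of type $r$. For such $\sigma$, uniqueness for the wave equation also gives
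\begin{equation}\label{e:wave}
\sigma(\sL)g=\sigma(|D|)g,\qquad g\in C_c^\infty(\Om\cap\{\rho>r\}).
\end{equation}

Assume \eqref{G} and let $f\in L^1(\Om)$. For any $\sigma\in\mathcal S(\R)$, even or not, $\sigma(t\sL)f$ is bounded, and it is smooth in $\Om$ by interior regularity. Define
$$
\|\sigma\|_*=\max_{l\le K}\sup_{s\ge0}(1+s)^{3K}|\sigma^{(l)}(s)|,\qquad
G_t(x)=\sup_{\|\sigma\|_*\le1}\ \sup_{y\in\Om}\frac{|\sigma(t\sL)f(y)|}{(1+|x-y|/t)^\lambda}.
$$
Note that $G_t(x)\approx G_{t'}(x')$ when $t\approx t'$ and $|x-x'|\le Ct$. Let $P_j=e^{-4^jL}$, $J=\{j\in\mathbb Z:2^j\le d\}$, and
$$
\Phi_j(x)=\sup_{y\in\Om}\frac{|P_jf(y)|}{(1+2^{-j}|x-y|)^\lambda},\qquad
Y_k(x)=\sup_{j\in J}\omega(k-j)\Phi_j(x),
$$
where $\omega(l)=\min(2^{l/2},2^{-nl})$. Since $\Phi_j\le C2^{-jn}\|f\|_1$ for $j\in J$, each $Y_k(x)$ is finite.

\begin{lemma}\label{l:G}
For $k\in J$ and $x\in\Om$ we have $G_{2^k}(x)\le CY_k(x)$.
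\end{lemma}

\begin{proof}
If $\mu$ is supported in $[\frac12,2]$, the kernel of $\mu(t\sL)$ is bounded by
\begin{equation}\label{e:kernel}
C\|\mu\|_{C^K}\min(t,d)^{-n}(1+|y-z|/t)^{1-K}.
\end{equation}
Indeed, let $\nu$ be the even extension of $e^{2s^2}\mu(s)$. The kernel equals
$$
\frac1{2\pi}\int_\R\widehat\nu(\tau)\big\langle\cos(\tau t\sL)p_{t^2}(\cdot,y),\,p_{t^2}(\cdot,z)\big\rangle\,d\tau .
$$
For $|\tau|t\le|y-z|/4$ use finite propagation and \eqref{G}. For the other $\tau$ use \eqref{G} and the decay of $\widehat\nu$.

Choose a smooth $\vartheta$ supported in $[\frac12,2]$ with $\sum_j\vartheta(2^js)=1$ for $s>0$. Given $\|\sigma\|_*\le1$, put $\sigma_0(s)=\sigma(s)-\sigma(0)e^{-s^2}$. Then
$$
\sigma(2^k\sL)=\sigma(0)P_k+\sum_{j\in\mathbb Z}\mu_j(2^j\sL)P_j,\qquad \mu_j(s)=\vartheta(s)e^{s^2}\sigma_0(2^{k-j}s),
$$
and $\|\mu_j\|_{C^K}\le C\min(2^{k-j},2^{-2K(k-j)})$. By \eqref{e:kernel}, the $j$th term contributes at most
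$$
C\|\mu_j\|_{C^K}\max(1,2^{\lambda(k-j)})\Phi_j(x)\le C\omega(k-j)^2\Phi_j(x)
$$
to $G_{2^k}(x)$. If $d<\infty$ and $j>j_0=\max J$, then $\Phi_j(x)\le\|P_{j_0}f\|_\infty\le C\Phi_{j_0}(x)$. Since $\omega$ is summable, the lemma follows.
\end{proof}

Condition \eqref{C} enters through the following standard fact. There is $\beta>0$ such that every cube $Q$ of side $\ell\le d$ satisfies
\begin{equation}\label{e:thin}
|\{x\in Q:\rho(x)<\delta\ell\}|\le C\delta^\beta|Q|,\qquad 0<\delta<1.
\end{equation}
To see this, note that by \eqref{C} there is an integer $b$ such that, when $Q$ is divided into $b^n$ equal cubes, the triple of one of them misses $\partial\Om$. Discard that cube and repeat in the others. After $l$ steps the remaining cubes have total measure $(1-b^{-n})^l|Q|$, and they contain all points of $Q$ with $\rho<b^{-l}\ell$. In particular $|\partial\Om|=0$.

\subsection{The Riesz Transforms}\label{s:riesz}

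On every open set we have $\|Rf\|_2\le\|f\|_2$, $R\sL v=\nabla v$ and $\langle Rf,\nabla v\rangle=\langle f,\sL v\rangle$ for $f\in L^2$ and $v\in W^{1,2}(\Om)$. Moreover,
$$
Rf=\nabla\int_0^1e^{-tL}f\,\frac{dt}{\sqrt{\pi t}}+R\operatorname{erfc}(\sL)f .
$$
Under \eqref{G}, $\operatorname{erfc}(\sL)$ maps $L^1$ to $L^2$. So this formula extends $R$ continuously from $L^1(\Om)$ to curl-free distributions on $\Om$.

\begin{lemma}\label{l:local}
Assume \eqref{G}. Let $f\in L^1(\Om)$ and let $\sigma$ be even and of type $r$. On $\Om\cap\{\rho>r\}$,
\begin{gather}
\sigma(\sL)f=\sigma(|D|)f,\qquad \sL\,\sigma(\sL)f=-\dv\sigma(|D|)Rf,\label{e:local}\\
f=-\dv\int_0^r\vp(t|D|)Rf\,dt+m(r\sL)f.\label{e:split}
\end{gather}
\end{lemma}

\begin{proof}
By continuity we may assume that $f\in L^1\cap L^2$. For $g$ as in \eqref{e:wave} we have $\langle f,\sL\sigma(\sL)g\rangle=\langle Rf,\nabla\sigma(|D|)g\rangle$. This and \eqref{e:wave} give \eqref{e:local} by duality. Then \eqref{e:split} follows from $1=\int_0^rs\vp(ts)\,dt+m(rs)$.
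\end{proof}

\begin{lemma}\label{l:atom}
Let $\Om$ be any open set and $0\le\kappa\le d^{-2}$. Suppose that $a=(L+\kappa)^Mb$ is supported in a ball of radius $r$. Then
$$
\|a\|_p+\|Ra\|_p\le Cr^{n/p-n/2}\big(\|a\|_2+r^{-2M}\|b\|_2\big).
$$
\end{lemma}

\begin{proof}
H\"older's inequality bounds $\|a\|_p$, and also $\|Ra\|_p$ if $r\ge d$. Let $r<d$. Divide $(0,\infty)$ into $(0,r)$, the intervals $(T,2T)$ with $r\le T=2^lr<d$, and, if $d<\infty$, a last interval $(T,\infty)$ with $d\le T<2d$. For each such interval $I$ let $\mu_I(s)=\int_Is\vp(ts)\,dt$, so that $Ra=\sum_IR\mu_I(\sL)a$.

For bounded $I$ the corresponding term is $\nabla\int_I\vp(t\sL)a\,dt$. So the first term is supported in a ball of radius $2r$, and its $L^2$ norm is at most $\|a\|_2$. Each other term is supported in a set of measure at most $CT^n$. Its $L^2$ norm is at most $\sup_s\mu_I(s)(s^2+\kappa)^M\|b\|_2\le CT^{-2M}\|b\|_2$. Apply H\"older's inequality and sum the $p$th powers.
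\end{proof}

\section{Characterization of $H^p_{\Delta_N}(\Om)$ and ${\rm BMO}_{\Delta_N}(\Om)$}\label{s:char}

Throughout this section we assume \eqref{C}, \eqref{G} and \eqref{E}. We begin with the upper bound for the Riesz transforms, which follows from known results.

\subsection{The Upper Bound}\label{s:upper}

Let $L_d=L+d^{-2}$. An \emph{atom} is a function $a=L_d^Mb$ for which there is a ball $B$ of radius $r$ with
$$
\operatorname{supp}L_d^kb\subset B,\qquad\|(r^2L_d)^kb\|_2\le r^{2M}|B|^{1/2-1/p},\qquad 0\le k\le M.
$$
The quantity $\|f\|_{H^p_{\Delta_N,atom}(\Om)}$ is the infimum of $(\sum|c_i|^p)^{1/p}$ over the expansions $f=\sum c_ia_i$ into atoms that converge in $L^2$.

We use \cite[Theorem 1.3]{SY} in the following form. Let a nonnegative self-adjoint operator on $L^2(\R^n)$ have a heat kernel bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$. Then every $f\in L^2$ whose radial maximal function lies in $L^p$ has an $L^2$-convergent expansion into atoms of that operator, and $(\sum|c_i|^p)^{1/p}$ is bounded by a constant times the $L^p$ norm of the maximal function.

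Apply this to the direct sum of $L_d$ and the Dirichlet Laplacian on $\R^n\setminus\overline\Om$, with $f$ extended by zero, and restrict the atoms to $\Om$. Together with Lemma \ref{l:atom} this gives
\begin{equation}\label{e:upper}
\|f\|_p+\|Rf\|_p\le C\|f\|_{H^p_{\Delta_N,atom}(\Om)}\le C\|f^+\|_p\le C\|f^*\|_p,\qquad f\in L^2(\Om).
\end{equation}
Since $L^p\cap L^2\subset L^1$, the next theorem completes the proof of \eqref{e:main}.

\begin{theorem}\label{t:lower}
Let $f\in L^1(\Om)$ and $Rf\in L^1_{loc}(\Om)$. Then $F=(f,Rf)$ satisfies $\|f^*\|_p\le C\|F\|_p$.
\end{theorem}

\subsection{Interior Estimates}

We first localize \eqref{E}. Let $h^p$ be Goldberg's local Hardy space, and let $\|w\|_{(s)}=\|(1-\Delta)^{s/2}w\|_{h^p}$, the quasinorm of $F^s_{p,2}(\R^n)$. We use the following standard facts \cite{Go,Tr}.
\begin{itemize}
\item[$(\alpha)$] Operators with symbols in $S^l_{1,0}$ map $F^{s+l}_{p,2}$ to $F^s_{p,2}$, with norms controlled by finitely many seminorms of the symbol.
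\item[$(\beta)$] $\|w\|_{W^{s-M,2}}\le C\|w\|_{(s)}$. If $w\in L^1_{loc}$, then $\|w\|_p\le C\|w\|_{(0)}$.
\item[$(\gamma)$] Compactly supported elements of $F^1_{1,2}$ belong to $F^1_{p,2}$. For $w$ supported in a fixed ball, $s>0$ and $0<\eta<1$, we have $\|w\|_{(0)}\le\eta\|w\|_{(1)}+C\eta^{-s}\|w\|_{W^{-s,2}}$.
\end{itemize}
By density and $(\beta)$, \eqref{E} holds for every $g\in H^p(\R^n)$ such that $g$ and $\nabla|D|^{-1}g$ are locally integrable.

Let $B_0$ be the unit ball and let $\Lambda=-\Delta\int_0^1\vp(t|D|)\,dt$. The kernel of $\Lambda$ is supported in $\overline{B_0}$. Its symbol $|\xi|(1-m(|\xi|))$ is smooth and belongs to $S^1_{1,0}$.

\begin{lemma}\label{l:elliptic}
Let $U$ be a ball, $\chi\in C_c^\infty(U)$ and $s>0$. If $v\in W^{1,1}(\R^n)$ is supported in $10B_0$ and $\Lambda v\in L^1(U)$, then
$$
\|\chi v\|_{(1)}\le C\,\Xi,\qquad\text{where }\ \Xi=\|\Lambda v\|_{L^p(U)}+\|\nabla v\|_{L^p(U)}+\|v\|_{W^{-s,2}} .
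$$
\end{lemma}

\begin{proof}
First let $w\in W^{1,1}$ have compact support, with $\Lambda w\in L^1$. Take $\theta\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Put $w'=(1-\theta(D))w$ and $g=|D|w'$. Both $g-\Lambda w$ and $\nabla w'-\nabla w$ are convolutions of $w$ with Schwartz functions. So $g$ and its Riesz transform $\nabla w'$ are integrable, and $g\in H^1(\R^n)$ by the classical theorem. Hence $w\in F^1_{1,2}$, and $w\in F^1_{p,2}$ by $(\gamma)$. Therefore $g\in H^p(\R^n)$, and \eqref{E} gives
\begin{equation}\label{e:global}
\|w\|_{(1)}\le C\big(\|g\|_{H^p}+\|w\|_{(0)}\big)\le C\big(\|\Lambda w\|_p+\|\nabla w\|_p+\|w\|_{(0)}\big)<\infty .
\end{equation}

Choose cutoffs $\chi_1,\chi_2,\dots$ supported in one compact subset of $U$, with $|\partial^\alpha\chi_i|\le C_\alpha2^{i|\alpha|}$. We require that $\chi_1=1$ on $\operatorname{supp}\chi$, and that $\chi_{i+1}=1$ within distance $c2^{-i}$ of $\operatorname{supp}\chi_i$. Then
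$$
\Lambda(\chi_iv)=\chi_i\Lambda v+[\Lambda,\chi_i]\chi_{i+1}v-\chi_i\Lambda(1-\chi_{i+1})v .
$$
The commutator has order $0$, and the last operator has a smooth kernel. Their seminorms grow at most like powers of $2^i$. Since $v\in L^q$ for some $q>1$, we have $\Lambda(\chi_iv)\in L^1$, and the same holds for any cutoff supported in $U$. Thus \eqref{e:global} applies. With $X_i=\|\chi_iv\|_{(1)}$, it gives, by $(\alpha)$--$(\gamma)$,
$$
X_i\le C2^{ai}\big(\Xi+\|\chi_{i+1}v\|_{(0)}\big)\le\eta X_{i+1}+C_\eta2^{bi}\,\Xi
$$
for each $\eta\in(0,1)$, where $a$ and $b$ do not depend on $\eta$. After enlarging $b$, we also have $X_i\le C(v)2^{bi}$ by $(\alpha)$. Take $\eta=2^{-b-1}$ and iterate to get $X_1\le C\,\Xi$.
\end{proof}

Next we make the coefficient of the lower order terms small. Fix $\chi_0\in C_c^\infty(4B_0)$ equal to $1$ on $3B_0$. For a ball $B$ of radius $r$, put
$$
S(F,B)=\sup\Big\{\Big|\fint_BF\phi\Big|:\ \phi\in C_c^\infty(B),\ r^M\|\nabla^M\phi\|_\infty\le1\Big\}.
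$$
By $(\beta)$, $S(F,B_0)\le C\|\chi_0F\|_{h^p}$.

\begin{lemma}\label{l:compact}
Let $u\in W^{1,1}(9B_0)$ and $e\in C^{M+1}(7B_0)$. Suppose that $F=(\Lambda u+e,\nabla u)$ is integrable on $7B_0$. Then, for every $\ve>0$,
$$
\|\chi_0F\|_{h^p}\le C_\ve\|F\|_{L^p(7B_0)}+\ve\big(S(\nabla u,9B_0)+\|e\|_{C^{M+1}(7B_0)}\big).
$$
\end{lemma}

\begin{proof}
The left side is finite by Lemma \ref{l:elliptic}. If the assertion fails, there are $u_j,e_j$ such that
$$
\|\chi_0F_j\|_{h^p}=1,\qquad\|F_j\|_{L^p(7B_0)}\to0,\qquad S(\nabla u_j,9B_0)+\|e_j\|_{C^{M+1}}\le1/\ve .
$$
Take $\zeta\in C_c^\infty(9B_0)$ equal to $1$ on $8B_0$. After subtracting constants from the $u_j$, the functions $v_j=\zeta u_j$ are bounded in a Sobolev space of negative order. Passing to a subsequence, we may assume that $v_j\to v$ in some $W^{-s,2}$ and that $e_j\to e$ in $C^M(7B_0)$.

Lemma \ref{l:elliptic}, applied to $v_j-v_i$, shows that $\chi v_j\to\chi v$ in $F^1_{p,2}$ for every $\chi\in C_c^\infty(7B_0)$. Hence $\chi_0F_j\to\chi_0F$ in $h^p$, where $F=(\Lambda v+e,\nabla v)$. In particular $\chi_0F$ is a nonzero distribution.

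We claim that it is a function. Let $\partial_{i,h}$ be the difference quotient with small step $h$ in the $i$th variable. Apply Lemma \ref{l:elliptic} to $\partial_{i,h}^Mv_j$, with $U=6B_0$ and with $s+M$ in place of $s$. Let $j\to\infty$ with $h$ fixed. The contribution of $F_j$ tends to zero, and the remaining terms are bounded uniformly in $h$. By $(\beta)$, $\partial_{i,h}^Mv$ is bounded in $W^{1-M,2}_{loc}(6B_0)$, so $\partial_i^Mv$ belongs to that space. Since $\sum_i\partial_i^M$ is elliptic, $v\in W^{1,2}_{loc}(6B_0)$. Thus $\chi_0F\in L^2$.

Now $(\beta)$ shows that $\chi_0F_j\to\chi_0F$ in $L^p$. Hence $\chi_0F=0$, a contradiction.
\end{proof}

For the rest of the proof of Theorem \ref{t:lower}, $f$ and $F=(f,Rf)$ are as in its statement.

\begin{prop}\label{p:interior}
Let $B=B(x,r)$, where $x\in\Om$ and $\rho(x)\ge40r$. For every $\ve>0$,
$$
X(B):=\|\chi_0F(x+r\,\cdot)\|_{h^p}\le C_\ve\Big(\fint_{20B}|F|^p\Big)^{1/p}+\ve\,G_r(x).
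$$
\end{prop}

\begin{proof}
Let $B'=B(x',r')$ satisfy $10B'\subset20B$. On $9B'$ we have $Rf=\nabla u$ with $u\in W^{1,1}$. After rescaling $B'$ to $B_0$, formula \eqref{e:split} reads $f=\Lambda u+e$ with $e=m(\sL)f$. Each function $(-\Delta)^le=L^lm(\sL)f$ is bounded on $8B_0$ by $C_lG_{r'}(x')$. Interior regularity gives $\|e\|_{C^{M+1}(7B_0)}\le CG_{r'}(x')$. By Lemma \ref{l:compact},
$$
X(B')\le C_\ve\Big(\fint_{7B'}|F|^p\Big)^{1/p}+C\ve\,G_{r'}(x')+\ve\,S(F,9B').
$$
A partition of unity gives $S(F,9B')\le C\max X(B'')$, where $B''$ runs over finitely many balls of radius $r'/2$ centered in $9B'$.

We iterate these two inequalities, starting from $B'=B$, as in Simon's absorption lemma \cite{Si}. All the balls that arise satisfy $10B'\subset20B$. At the $j$th step we have $r'=2^{-j}r$, $G_{r'}(x')\le C^jG_r(x)$ and $\fint_{7B'}|F|^p\le C2^{jn}\fint_{20B}|F|^p$. The remainder after $j$ steps is at most $C(C\ve)^j2^{jn}\fint_{20B}|F|$. If $\ve$ is small, the remainder tends to zero and the series converge. This proves the assertion with $C\ve$ in place of $\ve$.
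\end{proof}

\subsection{The Lower Bound}

The next lemma is the antilocality estimate mentioned in the introduction.

\begin{lemma}\label{l:anti}
Let $0<\delta,\ve<1$. If $y\in\Om$ and $\rho(y)\ge\delta t$, then
$$
|e^{-t^2L}f(y)|\le\ve\,G_t(y)+C_{\delta,\ve}\Big(\fint_{B(y,\delta t/2)}|F|^p\Big)^{1/p}.
$$
\end{lemma}

\begin{proof}
Functions of type $\delta/80$ are dense in $\mathcal S(\R)$ for the seminorm $\|\cdot\|_*$. Indeed, a functional that is continuous for this seminorm is a tempered distribution supported in $[0,\infty)$. Its Fourier transform is therefore the boundary value of a function holomorphic in a half-plane. If the functional annihilates all functions of type $\delta/80$, this boundary value vanishes on an interval, so the functional is zero. The Hahn--Banach theorem gives the density.

Choose $\sigma$ of type $\delta/80$ with $\|e^{-s^2}-\sigma\|_*\le\ve/2$. Then
$$
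|e^{-t^2L}f(y)|\le\tfrac\ve2G_t(y)+|\sigma(t\sL)f(y)| .
$$
Write $\sigma(s)=\sigma_1(s)+s\sigma_2(s)$, where $\sigma_1,\sigma_2$ are even and of type $\delta/80$. By \eqref{e:local},
$$
\sigma(t\sL)f(y)=\sigma_1(t|D|)f(y)-t\dv\sigma_2(t|D|)Rf(y).
$$
The kernels on the right are smooth and compactly supported in $B=B(y,\delta t/40)$. Hence $|\sigma(t\sL)f(y)|\le C_{\delta,\ve}S(F,B)\le C_{\delta,\ve}X(B)$. Since $G_{\delta t/40}(y)\le C_\delta G_t(y)$, it remains to apply Proposition \ref{p:interior} with a sufficiently small parameter.
\end{proof}

We can now control all the scales at which the boundary is visible.

\begin{prop}\label{p:boundary}
We have
$$
\sum_{k\in J}\int_{\Om\cap\{\rho\le100\cdot2^k\}}G_{2^k}(x)^p\,dx\le C\|F\|_p^p .
$$
\end{prop}

\begin{proof}
Let $\delta,\ve$ be small, and define $H_k\ge0$ by
$$
H_k(x)^p=2^{-kn}\int_{\Om\cap\{\rho\ge\delta2^{k-2}\}}\frac{|F(z)|^p\,dz}{(1+2^{-k}|x-z|)^{n+2}} .
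$$
For $k\in J$ write $P_kf(y)=\int_\Om p_{3\cdot4^{k-1}}(y,z)P_{k-1}f(z)\,dz$. By \eqref{G} and \eqref{e:thin},
$$
\int_{\Om\cap\{\rho<\delta2^{k-1}\}}p_{3\cdot4^{k-1}}(y,z)(1+2^{-k}|y-z|)^\lambda\,dz\le C\delta^\beta,
$$
and the same integral over all of $\Om$ is at most $C$. Where $\rho(z)\ge\delta2^{k-1}$, we estimate $P_{k-1}f(z)$ by Lemma \ref{l:anti}. This gives
\begin{align*}
\Phi_k(x)&\le C\delta^\beta\Phi_{k-1}(x)+C\sup_{\rho(z)\ge\delta2^{k-1}}\frac{|P_{k-1}f(z)|}{(1+2^{-k}|x-z|)^\lambda}\\
&\le C(\delta^\beta+\ve)G_{2^k}(x)+C_{\delta,\ve}H_k(x).
\end{align*}
Since $\omega(l)\omega(l')\le\omega(l+l')$, we have $\omega(k-j)Y_j\le Y_k$. Lemma \ref{l:G} therefore yields
$$
Y_k(x)\le C(\delta^\beta+\ve)Y_k(x)+C_{\delta,\ve}\sup_{j\in J}\omega(k-j)H_j(x).
$$
Fix $\delta$ and $\ve$ so that the first coefficient is at most $\frac12$. As $Y_k(x)$ is finite, we obtain
\begin{equation}\label{e:pointwise}
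G_{2^k}(x)^p\le C\sum_{j\in J}\omega(k-j)^pH_j(x)^p .
\end{equation}

Let $w_j=(1+2^{-j}\rho)^{-p/2}$. If $\rho(x)\le100\cdot2^k$, then $1\le C\max(1,2^{(k-j)p/2})w_j(x)$. Also $\sum_l\omega(l)^p\max(1,2^{lp/2})<\infty$, and $w_j(x)\le w_j(z)(1+2^{-j}|x-z|)$. So by \eqref{e:pointwise} the sum in the proposition is at most
$$
C\sum_j\int_\Om H_j^pw_j\le C\int_\Om|F(z)|^p\sum_{j:\ \delta2^{j-2}\le\rho(z)}w_j(z)\,dz\le C\|F\|_p^p .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Cover $\Om$ by Whitney balls $B=B(x_B,r)$, where $r=2^k$ and $40r\le\rho(x_B)<80r$, so that the balls $20B$ have bounded overlap. Let $x\in B$. We split the supremum defining $f^*(x)$ at $t=r$.

The part with $t\ge r$ is at most $C\sup\{G_{2^j}(x):j\in J,\ j\ge k\}$. For $t>d$ this uses the $L^\infty$-contractivity of the semigroup. Proposition \ref{p:boundary} bounds this part in $L^p(\Om)$.

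For $t<r$, rescale $B$ to $B_0$. Multiply the Fourier transform of $e^{-t^2s^2}$ by a fixed even cutoff, supported in $[-1,1]$ and equal to $1$ near $0$. This gives $e^{-t^2s^2}=\phi_t(s)+\sigma_t(s)$, where $\phi_t$ is even and of type $1$, and the even functions $\sigma_t$, $0<t<1$, are bounded in $\mathcal S(\R)$. By \eqref{e:local}, on $2B_0$,
$$
e^{-t^2L}f=e^{t^2\Delta}(\chi_0f)-\sigma_t(|D|)(\chi_0f)+\sigma_t(\sL)f .
$$
The non-tangential maximal function of the first term, over $t<1$, has $L^p$ norm at most $C\|\chi_0f\|_{h^p}$. The second term is bounded by $C\|\chi_0f\|_{h^p}$, and the third by $CG_r(x_B)$. Undoing the scaling and using Proposition \ref{p:interior}, we find
$$
\int_B\sup_{|x-y|<t<r}|e^{-t^2L}f(y)|^p\,dx\le C\int_{20B}|F|^p+C\int_BG_r^p .
$$
Sum over $B$ and apply Proposition \ref{p:boundary} once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:FS}]
Theorem \ref{t:lower} with $p=1$ gives one half of (a). For the other half, let $f,f^+\in L^1$ and put $f_\tau=e^{-\tau L}f\in L^2$. At each Lebesgue point $x$ of $f$, the function $t\mapsto e^{-tL}f(x)$ tends to $f(x)$ as $t\to0$ and is uniformly continuous on $(0,\infty)$. By dominated convergence, $f_\tau-f$ and $(f_\tau-f)^+$ tend to zero in $L^1$ as $\tau\to0$. By \eqref{e:upper}, $Rf_\tau$ is Cauchy in $L^1$. Its limit is $Rf$, and $\|f\|_1+\|Rf\|_1\le C\|f^+\|_1$.

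Part (b) follows by the argument of \cite{FS}. By (a), the map $f\mapsto(f,Rf)$ is an isomorphism of $H^1_{\Delta_N}(\Om)$ onto a subspace of $L^1(\Om)^{n+1}$. By the Hahn--Banach theorem, its adjoint maps $L^\infty(\Om)^{n+1}$ onto the dual space, with the stated norm equivalence.
\end{proof}

\section{Necessity of the Conditions and the Planar Case}\label{s:nec}

The next two propositions show that (i) implies (ii), and so finish the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:nash}
Suppose that $|\Om\cap B(y,r)|\ge cr^n$ for $y\in\Om$ and $0<r<d$. Then {\rm(i)} implies \eqref{N}.
\end{prop}

\begin{proof}
By (i) and the definition of $f^*$,
\begin{equation}\label{e:sup}
\|e^{-r^2L}f\|_\infty\le Cr^{-n/p}(\|f\|_p+\|Rf\|_p),\qquad r\le d.
\end{equation}
Let $\psi(s)=s^{2M}\vp(s)$ and $T_r=e^{-r^2L}\psi(r\sL)$. Let $Q,Q'$ belong to a grid of cubes of side $r$. Applying \eqref{e:sup} and Lemma \ref{l:atom} to $f=\psi(r\sL)(1_Qg)$ gives $\|T_r1_Q\|_{2\to\infty}\le Cr^{-n/2}$. Interpolation with the Davies--Gaffney estimate gives
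$$
\|1_{Q'}T_r1_Q\|_{2\to4}\le Cr^{-n/4}e^{-c\dist(Q,Q')^2/r^2}.
$$
By Schur's test, $\|T_r\|_{2\to4}\le Cr^{-n/4}$.

Let $\Theta(s)=\int_s^\infty e^{-r^2}\psi(r)\,dr/r$, so that $0<\Theta(s)\le Ce^{-s^2}$. If $d<\infty$, then
$$
\Theta(t\sL)=\int_t^dT_r\,\frac{dr}r+\Theta(d\sL),
$$
and $\|\Theta(d\sL)\|_{2\to4}\le Cd^{-n/4}$ by \eqref{e:sup} and H\"older's inequality. If $d=\infty$, the formula holds without the last term, because $\ker L=0$. Indeed, the indicator of a component of finite measure would violate \eqref{e:sup} as $r\to\infty$.

In both cases $\|\Theta(t\sL)\|_{2\to4}\le Ct^{-n/4}$ for $t<d$. The same bound then holds for the spectral projection $1_{[0,1]}(t\sL)$. By duality and the spectral theorem,
$$
\|v\|_2\le t\|\nabla v\|_2+Ct^{-n/4}\|v\|_{4/3}\le t\|\nabla v\|_2+Ct^{-n/4}\|v\|_1^{1/2}\|v\|_2^{1/2}.
$$
This implies \eqref{N}.
\end{proof}

\begin{prop}
On any nonempty open set, {\rm(i)} implies \eqref{E}.
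\end{prop}

\begin{proof}
The functions $g=|D|v$, with $v=(-\Delta)^Mw$ and $w\in C_c^\infty(\R^n)$, are dense in $H^p(\R^n)$, so it suffices to treat them. Statement (i) holds with the same constant on translates and dilates $\Om_j\supset B(0,2j)$ of $\Om$. Let $L_j$ be their Neumann Laplacians. For large $j$ put
$$
f_j=\sqrt{L_j}\,v=\int_0^\infty\vp(t\sqrt{L_j})L_j^{M+1}w\,dt,
$$
extended by zero. The Riesz transform of $f_j$ is $\nabla v=\nabla|D|^{-1}g$.

By \eqref{e:wave}, the part of the integral with $t<j$ agrees with the corresponding part of the same formula for $g$. In either formula, the part with $T<t<2T$ and $T\ge j$ is supported in a ball of radius $3T$ and has $L^2$ norm $O(T^{-2M-1})$. Hence $f_j\to g$ in $L^p$ and in $L^2$. By \eqref{e:wave} again, $e^{-t^2L_j}f_j\to e^{t^2\Delta}g$ in $L^2$ for each $t$. Now (i) and Fatou's lemma bound $\sup_t|e^{t^2\Delta}g|$ in $L^p$, which is \eqref{E}.
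\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curve}]
The two sides of a quasicircle through $\infty$ are unbounded uniform domains, so in that case Theorem \ref{t:main} applies.

Conversely, assume \eqref{e:main}. Since $|\Gamma|=0$, Proposition \ref{p:nash} gives \eqref{N}, that is,
\begin{equation}\label{e:nash2}
\|v\|_2^2\le C\|\nabla v\|_2\|v\|_1 .
\end{equation}
Let $w\in\Gamma$ lie between $z_1,z_2\in\Gamma$, and put $h=|z_1-z_2|$ and $T=|w-z_1|$. By Ahlfors' criterion \cite{Ah} it suffices to show that $T\le Ch$. We may assume that $T\ge8h$.

The two components of $\Gamma\setminus\{w\}$ meet the segment $[z_1,z_2]$ in disjoint nonempty compact sets. A shortest subsegment joining these sets is a crosscut of one side of $\Gamma$. It cuts off a bounded domain $U\subset\Om$ with $w\in\partial U$. If $\zeta$ is Lipschitz and vanishes on $B(z_1,h)$, then $\zeta1_U\in W^{1,2}(\Om)$.

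Pick $w'\in U$ with $|w'-w|<T/8$, and let $\theta(r)=r^{-2}|U\cap B(w',r)|$. For $r\le T/4$, inequality \eqref{e:nash2} with $v=(r-|x-w'|)_+1_U$ gives $\theta(r/2)\le C\theta(r)^{3/2}$. As $\theta(r)=\pi$ for small $r$, it follows that $\theta(T/4)\ge c$. Now take
$$
v(x)=1_U(x)\min\Big(1,\frac{\log^+(|x-z_1|/h)}{\log(T/2h)}\Big).
$$
Then $|\{v=1\}|\ge cT^2$, so $\|v\|_1\le|\{v=1\}|+\pi T^2\le C\|v\|_2^2$. By \eqref{e:nash2}, $1\le C\|\nabla v\|_2^2\le C/\log(T/2h)$. Hence $T\le Ch$.
\end{proof}

\section{The Counterexample: Proof of Theorem \ref{t:counter}}\label{s:counter}

It suffices to treat $n=3$. For larger $n$, take the product with $(0,1)^{n-3}$ and let $f$ be constant in the new variables.

\subsection{The Domain}

Let $r_k=2^{-k^3}$. Let $E_k$ be the set of $x\in[0,1]^3$ such that, for each $1\le j\le k$, at least two coordinates of $x$ have binary digit $1$ in place $j^3$. Put $E_0=[0,1]^3$ and $A_k=E_{k-1}\setminus E_k$. We regard these sets as unions of closed dyadic cubes of side $r_k$. Note that $|A_k|=|E_k|=2^{-k}$.

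A \emph{$k$-cell} is a dyadic cube of side $2r_k$ contained in $E_{k-1}$. Four of its children lie in $A_k$ and four in $E_k$. Each of these two groups is connected through faces, and is connected through a face to the like group in each adjacent cell. Thus $A_k$ and $E_k$ are two interlaced networks that fill $E_{k-1}$.

Inside each $k$-cell, at the same position, choose a dyadic cube of side $r_{k+1}$ in $A_k$ and one in $A_{k+1}$ that share a face. Call this open face a \emph{$k$-window}. Let $\Om$ be the union of the interiors of all the $A_k$ and of all the windows. It is a connected open set of full measure in the unit cube. Put
$$
\tau_k=r_k^{3/2}r_{k+1}^{-1/2}.
$$
Each of the ratios $r_k/\tau_k$ and $\tau_k/r_{k-1}$ is $O(2^{-k^2})$.

\subsection{The Gaussian Bound}

Let $Q\subset E_{k-1}$ be a dyadic cube of side $\ell\ge2r_k$. We claim that each of
\begin{equation}\label{e:pieces}
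Q\cap A_k,\qquad Q\cap A_{k+1},\qquad Q\cap E_k,
\end{equation}
regarded as a subset of $\Om$, satisfies the $L^2$ Poincar\'e inequality with constant $C\ell$.

For $Q\cap A_k$, use the Poincar\'e inequality on the part of $A_k$ in one cell and in two adjacent cells, and then the discrete Poincar\'e inequality for the means over cells. This works for any box of cells with comparable sides. In particular it applies to the part of $A_{k+1}$ in one cube of $E_k$, or in two adjacent ones. Chaining these cubes in the same way proves the claim for $Q\cap A_{k+1}$.

Next, let $Q'$ be a $j$-cell, and let $v_U$ denote the mean of $v$ over $U$. Then
\begin{equation}\label{e:window}
|v_{Q'\cap A_j}-v_{Q'\cap A_{j+1}}|\le Cr_{j+1}^{-1/2}\|\nabla v\|_{L^2(Q')}.
\end{equation}
To see this, compare the means of $v$ over the parts of $A_j$, respectively $A_{j+1}$, in the successive dyadic ancestors of the two cubes adjacent to the window. A step at side length $\ell'$ costs $C\ell'^{-1/2}\|\nabla v\|_{L^2(Q')}$. The step across the window obeys the same bound with $\ell'=r_{j+1}$.

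Since $|Q'\cap A_{j+1}|=\frac12|Q'\cap A_j|$, it follows that for every constant $c$,
$$
\|v-c\|_{L^2(Q'\cap A_{j+1})}\le2^{-1/2}\|v-c\|_{L^2(Q'\cap A_j)}+C\tau_j\|\nabla v\|_{L^2(Q')}.
$$
For $j\ge k+1$, sum this in $\ell^2$ over the $j$-cells in $Q$, with $c=v_{Q\cap A_{k+1}}$. Then sum over $j$, using $\sum_{j>k}\tau_j\le Cr_k$. This proves the claim for $Q\cap E_k$.

Given a dyadic number $\ell\le1$, choose $k$ with $2r_k\le\ell\le r_{k-1}$. A dyadic cube of side $\ell$ lies either in some $A_j$ with $j<k$, or in $E_{k-1}$. In the second case split it into its parts in $A_k$ and in $E_k$. This partitions $\Om$ into sets of measure at least $\ell^3/2$ with Poincar\'e constant $C\ell$. If $\Pi_\ell$ averages over these sets, then
$$
\|v-\Pi_\ell v\|_2\le C\ell\|\nabla v\|_2,\qquad\|\Pi_\ell v\|_2\le C\ell^{-3/2}\|v\|_1 .
$$
This proves \eqref{N}, and hence \eqref{G}.

The same partitions give the Nash inequality, with uniform constants, on both halves $U=Q\cap A_k$ and $U=Q\cap E_k$ of a $k$-cell $Q$. In dimension three the Nash inequality implies the Sobolev inequality \cite{BCLS}. Combined with the Poincar\'e inequality, this gives
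\begin{equation}\label{e:sob}
\|v-v_U\|_{L^6(U)}\le C\|\nabla v\|_{L^2(U)} .
\end{equation}

\subsection{The Function}

Let $f_k=2^k1_{E_k}$ and $g_k=f_k-f_{k-1}=2^{k-1}(1_{E_k}-1_{A_k})$. We show that $g_k$ is close to an eigenfunction whose gradient is concentrated at the windows.

\begin{lemma}\label{l:quasi}
There are $\kappa_k\approx1/\tau_k$ and $w_k\in W^{1,2}(\Om)$ such that
$$
\|g_k-\kappa_kw_k\|_2+\|\sL w_k-\kappa_kw_k\|_2\le C2^{-k/2},\qquad\lim_{k\to\infty}\|\nabla w_k\|_1=0 .
$$
\end{lemma}

\begin{proof}
In the interior of $E_{k-1}$, the set $\Om$ agrees with a periodic set whose period cell is a $k$-cell $Q$. Consider the periodic Neumann problem for that set. Its spectrum is discrete, since the operators $\Pi_\ell$ have finite rank.

Let $\kappa^2$ be the least nonzero eigenvalue. The Poincar\'e inequalities for the sets \eqref{e:pieces}, together with \eqref{e:window}, give $\kappa\ge c/\tau_k$. The test function $1_{A_k}\min(1,\dist(\cdot,W)/r_{k+1})$, where $W$ is the union of the $k$-windows, gives $\kappa\le C/\tau_k$. Let $v$ be a real eigenfunction with $\fint_Qv^2=1$. Let $\bar v$ be equal to $v_{Q\cap A_k}$ on $A_k$ and to $v_{Q\cap E_k}$ on $E_k$. Then $\fint_Q|v-\bar v|^2\le C(\kappa r_k)^2$. As $v$ has mean zero, after a change of sign we have
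\begin{equation}\label{e:close}
\fint_Q|v-(1_{E_k}-1_{A_k})|^2\le C(\kappa r_k)^2 .
\end{equation}

We next show that
\begin{equation}\label{e:conc}
\fint_Q|\nabla v|=o(\kappa)\qquad\text{as }k\to\infty.
\end{equation}
For this, rescale $Q$ to a unit cube. Then $\|\nabla v\|_2=\kappa\to0$, and the diameter of the window tends to zero. So there are periodic logarithmic cutoffs $0\le\zeta\le1$, vanishing near the window, with $\|\nabla\zeta\|_3\to0$ and $|\{\zeta<1\}|\to0$. Away from the window $\bar v$ is locally constant, so we may test the equation with $\zeta^2(v-\bar v)$. By \eqref{e:sob},
$$
\int\zeta^2|\nabla v|^2\le2\kappa^2\|v-\bar v\|_2+4\|\nabla\zeta\|_3^2\|v-\bar v\|_6^2=o(\kappa^2).
$$
Also $\int_{\{\zeta<1\}}|\nabla v|\le\kappa|\{\zeta<1\}|^{1/2}$. This proves \eqref{e:conc}.

Return to the original scale. Choose a smooth $0\le\chi\le1$ supported in the interior of $E_{k-1}$, with $|E_{k-1}\cap\{\chi<1\}|\le8^{-k}$ and $|\nabla\chi|\le C8^k/r_{k-1}$. Then $\eta:=\|\nabla\chi\|_\infty/\kappa\le C4^{-k}$. Put $w=\chi v/\kappa$. Given $h\in L^2(\Om)$, let $\phi=(\sL+\kappa)^{-1}h$. Testing the equation for $v$ with $\chi\phi$ gives
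$$
\langle(\sL-\kappa)w,h\rangle=\langle\nabla w,\nabla\phi\rangle-\kappa^2\langle w,\phi\rangle=\frac1\kappa\int(v\nabla\phi-\phi\nabla v)\cdot\nabla\chi .
$$
The right side is at most $\eta(\|\nabla\phi\|_2+\kappa\|\phi\|_2)\le2\eta\|h\|_2$ in absolute value. Thus $\|(\sL-\kappa)w\|_2\le2\eta$. By \eqref{e:close} and \eqref{e:conc},
$$
\|1_{E_k}-1_{A_k}-\kappa w\|_2\le C8^{-k/2},\qquad\|\nabla w\|_1\le\eta+o(2^{-k}).
$$
Take $\kappa_k=\kappa$ and $w_k=2^{k-1}w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
By Lemma \ref{l:quasi},
$$
\|Rg_k\|_1\le\|\nabla w_k\|_1+\|g_k-\sL w_k\|_2\to0 .
$$
Since $f_0$ is constant, $\|Rf_k\|_1=o(k)$.

Next, $|e^{-ts^2}-e^{-t\kappa^2}|\le C|s-\kappa|/\kappa$ for all $s,t\ge0$. So the lemma also gives $\|e^{-tL}g_i-e^{-t\kappa_i^2}g_i\|_2\le C2^{-i/2}$ for all $t$. Let $t_j=\tau_{j-1}\tau_j$ for $j\ge2$. Then $t_j\kappa_i^2\le C4^{-j}$ for $i<j$, and $t_j\kappa_i^2\ge c4^i$ for $i\ge j$. Since $\|g_i\|_2\le2^{i/2}$, summing over $i\le k$ yields $\|e^{-t_jL}f_k-f_{j-1}\|_2\le C$ for $2\le j\le k$. Therefore
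$$
\int_{A_j}e^{-t_jL}f_k\ge\frac12-C2^{-j/2}\quad(2\le j\le k),\qquad\sum_{j\ge2}\int_{A_j}e^{-t_jL}f_k\ge\frac k2-C .
$$

Choose $k_l\ge2^l$ with $\|Rf_{k_l}\|_1\le2^{-l}k_l$, and put $f=\sum_{l\ge1}f_{k_l}/k_l$. Then $f\ge0$, and both $f$ and $Rf$ are integrable. But the $A_j$ do not overlap and the semigroup is positive, so
$$
\|f^+\|_1\ge\sum_{j\ge2}\int_{A_j}e^{-t_jL}f\ge\sum_{l\ge1}\Big(\frac12-\frac C{k_l}\Big)=\infty .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963).

\bibitem{AR} P. Auscher and E. Russ, \emph{Hardy spaces and divergence operators on strongly Lipschitz domains of $\R^n$}, J. Funct. Anal. 201 (2003).

\bibitem{ART} P. Auscher, E. Russ and P. Tchamitchian, \emph{Hardy Sobolev spaces on strongly Lipschitz domains of $\R^n$}, J. Funct. Anal. 218 (2005).

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995).

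\bibitem{Bo} B. Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, Lecture Notes in Math. 1351, Springer, 1988.

\bibitem{CKS} D.-C. Chang, S. G. Krantz and E. M. Stein, \emph{$H^p$ theory on a smooth domain in $\R^N$ and elliptic boundary value problems}, J. Funct. Anal. 114 (1993).

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. London Math. Soc. 96 (2008).

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.

\bibitem{DDSY} D. Deng, X. T. Duong, A. Sikora and L. Yan, \emph{Comparison of the classical BMO with the BMO spaces associated with operators and applications}, Rev. Mat. Iberoam. 24 (2008).

\bibitem{DHLWY} X. T. Duong, I. Holmes, J. Li, B. D. Wick and D. Yang, \emph{Two weight commutators in the Dirichlet and Neumann Laplacian settings}, arXiv:1705.06858.

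\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).

\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979).

\bibitem{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, arXiv:1002.0792.

\bibitem{Jo} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981).

\bibitem{KP} E. Kania-Strojec and M. Preisner, \emph{Riesz transform characterizations for multidimensional Hardy spaces}, arXiv:2106.00748.

\bibitem{LW} J. Li and B. D. Wick, \emph{Characterizations of $H^1_{\Delta_N}(\R^n)$ and ${\rm BMO}_{\Delta_N}(\R^n)$ via weak factorizations and commutators}, J. Funct. Anal. 272 (2017); arXiv:1505.04375.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

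\bibitem{Ma} K. Masuda, \emph{Anti-locality of the one-half power of elliptic differential operators}, Publ. Res. Inst. Math. Sci. 8 (1972).

\bibitem{SG} I. E. Segal and R. W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965).

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{SY} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. 18 (2018); arXiv:1605.07701.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960).

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, vols. I and II, Birkh\"auser, 1983 and 1992.

\end{thebibliography}

\end{document}
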